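\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Proof}{\noindent{\em Proof}\,:\ }
\newcommand{\qed}{\hfill{\it Q.e.d.}\medskip}
\newcommand{\V}{{\cal V}}
\newcommand{\G}{{\cal G}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\bf Diagram Groups and Sofic Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every diagram group, whether planar, annular or braided, is
sofic, and that so is every symmetric diagram product of sofic groups. The
approximations are built from large random trivalent graphs in which a sparse
set of labelled endpoints serves to identify the wires of a diagram. For the
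presentation $\langle x\mid x=x^2\rangle$ the statement reduces to the recent
theorem of Chaudkhari, Juschenko and Muliarchyk on Thompson's groups. We also
show that planar diagram groups are residually $V$.
\end{abstract}

\section{Introduction}

The diagram groups of Guba and Sapir \cite{GS} are groups of derivations in a
semigroup presentation. An element is a picture showing how a fixed word is
rewritten, step by step, into itself. According to whether the letters must
keep their order, may be rotated, or may be permuted freely, one obtains the
planar, the annular or the braided diagram group. For the presentation
$\langle x\mid x=x^2\rangle$ these are Thompson's groups $F\subset T\subset V$.
The class is not confined to subgroups of $V$: the planar diagram group
$\Z*\Z^2$ does not embed there \cite{BS}. Genevois \cite{Ge} enlarged it further
by attaching a group of coefficients to each letter. The resulting groups are
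called symmetric diagram products.

A group $H$ is {\em sofic} \cite{Gr,We} if for every finite $B\subset H$ and
$\varepsilon>0$ there are a finite set $Z$ and a map $\rho\colon H\to\Sym(Z)$
with the following properties. For $a,b\in B$ the permutations $\rho(a)\rho(b)$
and $\rho(ab)$ differ on at most $\varepsilon|Z|$ points, and for $1\neq a\in B$
the permutation $\rho(a)$ fixes at most $\varepsilon|Z|$ points. We call $\rho$ a
$(B,\varepsilon)$-approximation. The aim of this paper is to decide which
diagram groups are sofic. The answer is that all of them are, with no finiteness
assumption on the presentation, and that the same holds for symmetric diagram
products with sofic coefficients (Theorem \ref{main}).

The three Thompson groups were themselves long-standing test cases, until
Chaudkhari, Juschenko and Muliarchyk proved them to be sofic \cite{CJM}. Our
argument contains a proof of their theorem, for which we claim no novelty. The
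standard permanence properties do not lead from it to the general case. A
diagram group maps to $V$ with a kernel that embeds in a right-angled Artin
group \cite{GS2,Ge}, but the extension theorem for sofic groups \cite{ES}
requires an amenable quotient, and even $F$ is not amenable \cite{OAI}.
Resemblance to $V$ is no guarantee either, since there are non-sofic groups
among the higher Brin--Thompson groups \cite{FSS}.

In Section 2 we substitute maps between Cantor sets for the rewriting rules.
This already settles the planar case, and an example shows that it cannot settle
the braided one. In Section 3 we record what the substitution loses in a graph
product $K$, and obtain an embedding into $K\rtimes V$. This step is a version
of the decompositions in \cite{GS2,Ge}. In Section 4 we let $V$ act
approximately on finite trivalent graphs, by the moves familiar from Penner's
Ptolemy groupoid \cite{Pe}, and in Section 5 we show that these graphs can
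approximate the action of $V$ on $K$ as well. This is the main new point. The
passage from such an approximation to the semidirect product follows the idea of
sofic actions due to Gao, Kunnawalkam Elayavalli and Patchell \cite{GKP}.

The proof depends on the fact that rewriting steps obey no relations other than
cancellation and the commutation of independent steps. It does not apply to the
Lodha--Moore group. Nor does it apply to general groups acting properly on
CAT(0) cube complexes, although diagram groups of finite presentations have such
actions \cite{Fa}.

\section{Pictures and prefix maps}

Let $P$ consist of an alphabet $\Sigma$ and a set of rules $r$, each given by a
pair of non-empty words $u_r,v_r$ over $\Sigma$. Let $\G=(G_s)_{s\in\Sigma}$ be a
family of groups. A {\em transistor} of type $r$ is a box with a row of top
contacts spelling $u_r$ and a row of bottom contacts spelling $v_r$. A transistor
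of type $r^{-1}$ is the same box upside down. In both cases we speak of its
$u$-side and its $v$-side, and count positions from the left.

Fix a word $w$ of length $k\geq1$. A {\em picture} consists of a frame whose top
and bottom contacts both spell $w$, finitely many transistors, and wires. A wire
starts at the top of the frame or at the bottom of a transistor, and it ends at
the top of a transistor or at the bottom of the frame. Its two contacts bear the
same letter $s$, and it carries a {\em coefficient} from $G_s$. Every contact
meets exactly one wire and there are no directed cycles. Only these incidences
and labels are recorded, not the crossings of wires. The product $\Delta\Delta'$
is formed by placing $\Delta$ above $\Delta'$ and multiplying the coefficients
of the wires that get joined.

Two transistors of opposite types $r^{\pm1},r^{\mp1}$ form a {\em dipole} if,
for every $i$, the $i$-th bottom contact of the first is joined to the $i$-th top
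contact of the second by a wire with trivial coefficient. A dipole is removed by
deleting both transistors and joining the loose wires in order. A picture
without dipoles is {\em reduced}. Pictures modulo removal of dipoles form a
group $D(P,\G,w)$, the {\em symmetric diagram product}, and every element has a
reduced representative. For trivial $\G$ this is the braided diagram group. The
planar and annular diagram groups are its subgroups formed by the pictures that
can be drawn without crossings in a rectangle and in an annulus, respectively
\cite{GS,Ge}.

Let $C=\{0,1\}^{\mathbb N}$ and $C_p=\{1,\dots,p\}\times C$. An {\em address} in
$C_p$ is a pair $\alpha=(i,a)$ with $1\leq i\leq p$ and $a$ a finite binary word.
We write $|\alpha|=|a|$ and $\alpha z=(i,az)$, and call $\alpha C$ a {\em cone}. A
{\em prefix map} is a map whose domain is a finite disjoint union of cones on
each of which it has the form $\alpha\xi\mapsto\beta\xi$. Any two non-empty
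clopen sets are related by a bijective prefix map, because each can be cut into
any sufficiently large number of cones. Let $\V(p,q)$ be the set of bijective
prefix maps $C_q\to C_p$. Each of the groups $V_p=\V(p,p)$ is isomorphic to
Thompson's group $V=V_1$.

\begin{defi}
A {\em chart} of $C_p$ is an injective prefix map $c\colon C\to C_p$. The
standard charts are $\iota_i(\xi)=(i,\xi)$. A $q$-tuple of charts with disjoint
images is identified with an injective prefix map $C_q\to C_p$.
\end{defi}

Choose an element $\theta_r\in\V(|u_r|,|v_r|)$ for every rule. This choice
assigns a chart of $C_k$ to every wire of a picture $\Delta$. The wire starting
at the $i$-th contact of the frame gets $\iota_i$. At a transistor of type
$r^{\pm1}$ the tuples of charts $c$ on the $u$-side and $c'$ on the $v$-side are
required to satisfy
\begin{equation}\label{rule}
c'=c\,\theta_r\ .
\end{equation}
This determines all charts from the top down. The charts arriving at the bottom
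of the frame make up an element $\pi(\Delta)\in V_k$. Removing a dipole changes
none of the remaining charts, and in $\Delta\Delta'$ the charts of $\Delta'$ get
composed with $\pi(\Delta)$. Hence $\pi\colon D(P,\G,w)\to V_k$ is a
homomorphism.

\begin{prop}\label{planar}
For every non-trivial element of a planar diagram group there is a choice of the
$\theta_r$ for which $\pi$ does not kill it. Thus planar diagram groups are
residually $V$.
\end{prop}

\Proof Removing a dipole preserves planarity, so the element is a reduced planar
picture $\Delta$ with at least one transistor. We claim that every transistor
$T$ has a bottom wire which does not enter a transistor of the opposite type at
the same position. Suppose instead that, for every $j$, the $j$-th bottom wire of
$T$ is the $j$-th top wire of such a transistor $T^j$. Read $\Delta$ as a
derivation, one transistor at a time. Wires $j$ and $j+1$ are neighbours until
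the earlier of $T^j,T^{j+1}$ is applied. That transistor acts on consecutive
wires, so it takes both, and $T^j=T^{j+1}$. Therefore all $T^j$ coincide and
form a dipole with $T$, a contradiction.

Start with a wire $w_0$ running from the frame to a transistor $T_1$, and always
leave a transistor by a wire as in the claim. We get a route
$w_0,T_1,w_1,\dots,T_N,w_N$ ending at the bottom of the frame. Choose disjoint
cones $b_0C,\dots,b_NC$ that do not cover $C$, and attach the binary word $b_n$
to $w_n$. Suppose $T_n$ has type $r^{\pm1}$ and the route meets its $u$-side at
position $i$ with word $b$, and its $v$-side at position $j$ with word $b'$. Then
we demand
\[
\theta_r(j,b'\xi)=(i,b\xi)\qquad\text{for all }\xi\in C\ .
\]
The word $b_n$ occurs only in the demands of $T_n$ and $T_{n+1}$. These could
involve the same cone of the same $\theta_r$ only if the two transistors had
opposite types and $w_n$ met them at the same position, which we have avoided.
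So the demands on $\theta_r$ have disjoint domains and disjoint ranges. Both
leave non-empty complements, and the demands extend to an element of
$\V(|u_r|,|v_r|)$. By (\ref{rule}), $\pi(\Delta)$ maps a cone $(j,b_N)C$ onto a
cone $(i,b_0)C$, so it is not the identity.\qed

Together with \cite{CJM} this shows that planar diagram groups are sofic. The
following example explains why braided pictures need more. Take two rules, $r$
with $u_r=a$, $v_r=bc$ and $r'$ with $u_{r'}=a$, $v_{r'}=de$, and let $w=aa$. Let
$\Delta$ be the picture that applies $r$ to both letters, exchanges the two
$c$-wires, and applies $r^{-1}$ twice. Define $\Delta'$ in the same way from $r'$
and $e$. Whatever the choice of the $\theta$'s, each of $\pi(\Delta)$ and
$\pi(\Delta')$ exchanges $(1,\xi)$ with $(2,\xi)$ for $\xi$ in some clopen set and
fixes all other points. So they are commuting involutions and every $\pi$ kills
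$\Delta\Delta'\Delta\Delta'$. This picture is reduced, however, and hence
non-trivial by Lemma \ref{reduced} below.

\section{Reduced pictures and graph products}

From now on the $\theta_r$ are fixed, subject to one condition: {\em no
$\theta_r$ is a mere permutation of the copies of $C$}. This is possible because
every $\V(p,q)$ is infinite.

The {\em graph product} of groups placed at the vertices of a simple graph is
their free product modulo the relations making the groups at adjacent vertices
commute. We use three facts about it.
\begin{itemize}
\item The graph product over an induced subgraph is a retract, hence a subgroup.
\item (Green \cite{Gre}.) Let $g_1,\dots,g_N$, $N\geq1$, be non-trivial elements
of vertex groups with $g_1\cdots g_N=1$. Then there are $i<j$ such that $g_i$ and
$g_j$ belong to the same vertex and all letters between them belong to vertices
adjacent to it.
\item (Ciobanu, Holt and Rees \cite{CHR}.) A graph product of sofic groups is
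sofic. The graph may be infinite, since soficity depends only on finitely
generated subgroups.
\end{itemize}

Let $X$ be the graph with the following two kinds of vertices. The first are the
pairs $(r,c)$, where $r$ is a rule and $c$ is a $|u_r|$-tuple of charts of $C_k$
with disjoint images. The group at such a vertex is infinite cyclic, with a
chosen generator. The second are the pairs $(s,c)$, where $s\in\Sigma$ and $c$ is
a single chart. The group there is $G_s$. The {\em support} of a vertex is the
image of $c$, and two vertices are adjacent when their supports are disjoint.
Let $K$ be the graph product. An element $f\in V_k$ acts on $X$ by $c\mapsto fc$,
and so on $K$ by an automorphism $a\mapsto f(a)$. We multiply in $K\rtimes V_k$
by
\begin{equation}\label{semi}
(a,f)(a',f')=(a\,f(a'),ff')\ .
\end{equation}

The {\em items} of a picture are its transistors and its wires with non-trivial
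coefficient. To each item we attach a letter in $K$. A transistor of type
$r^{\pm1}$ with charts $c$ on its $u$-side gives the generator at $(r,c)$ to the
power $\pm1$. A wire with letter $s$ and chart $c$ gives its coefficient, placed
at $(s,c)$. List the items in any order compatible with the downward direction
of the picture, and let $\kappa(\Delta)\in K$ be the product of their letters in
that order.

At any stage of the list call a wire {\em live} if it starts at the frame or at
a transistor already listed, and does not end at a transistor already listed. By
(\ref{rule}), the images of the charts of the live wires partition $C_k$. The
next item {\em involves} some live wires, namely the top wires of a transistor or
the wire itself, and its support is the union of their images.

Any two admissible lists are related by exchanges of consecutive items neither
of which lies above the other. Such items involve disjoint sets of live wires,
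so their letters commute. Thus $\kappa(\Delta)$ does not depend on the list. It
is also unchanged if a coefficient is written as a product of several items along
its wire. The two transistors of a dipole can be listed consecutively and their
letters are mutually inverse. The wires joined on its removal have equal letters
and equal charts. So $\kappa$ is well defined on $D(P,\G,w)$, and
\begin{equation}\label{cocycle}
\kappa(\Delta\Delta')=\kappa(\Delta)\ \pi(\Delta)\bigl(\kappa(\Delta')\bigr)\ .
\end{equation}

\begin{lem}\label{reduced}
If $\Delta$ is reduced and has at least one item then $\kappa(\Delta)\neq1$.
\end{lem}

\Proof Suppose $\kappa(\Delta)=1$. By Green's theorem two items belong to the
same vertex, with support $S$ say, while all items listed between them have
supports disjoint from $S$. Just after the first of the two, $S$ is the union of
the images of certain live wires: its bottom wires if it is a transistor, and the
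wire itself otherwise. No intermediate item involves any of them. They are
therefore still live when the second item is reached, and that item involves
exactly these wires.

If the two items are wires then they are the same wire, which is absurd. So they
are transistors $T,T'$ for the same rule $r$, with the same charts on their
$u$-sides and, by (\ref{rule}), on their $v$-sides. The top wires of $T'$ are the
bottom wires of $T$ in some order. Their coefficients are trivial, for otherwise
they would be intermediate items.

If $T$ and $T'$ have opposite types then the sides facing each other carry the
same charts position by position. Distinct live wires have distinct charts, so
$T$ and $T'$ form a dipole. If they have the same type then the top charts of $T$
are a rearrangement of its bottom charts, and (\ref{rule}) shows that $\theta_r$
permutes the copies of $C$. Both cases have been excluded.\qed

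\begin{prop}\label{embed}
The map $\Delta\mapsto(\kappa(\Delta),\pi(\Delta))$ is an injective homomorphism
$D(P,\G,w)\to K\rtimes V_k$.
\end{prop}

\Proof It is a homomorphism by (\ref{semi}) and (\ref{cocycle}). A reduced picture
in its kernel has no items by Lemma \ref{reduced}. It is then a permutation of
wires, and this permutation is recorded by $\pi$.\qed

\section{Finite networks and the action of prefix maps}

We now replace the binary tree by finite graphs. They depend on a large integer
$t$ through the parameters
\begin{equation}\label{param}
n=2^{10t},\qquad m=2^{9t},\qquad R=2t\ .
\end{equation}
For $1\leq p\leq n$ take $p$ numbered half-edges called {\em roots}, $m$ numbered
half-edges called {\em pins}, and $n-p$ {\em vertices}, each with three
cyclically ordered half-edges. The total number $m+3n-2p$ of half-edges is even.
A {\em network} with $p$ roots is a perfect matching of them. Isomorphisms of
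networks may permute and rotate the vertices but must fix every root and every
pin.

A uniformly random matching, as in the configuration model \cite{Bo}, falls in
the isomorphism class $x$ with probability proportional to $1/|\Aut x|$. In order
to work with counting measure we put
\begin{equation}
\Omega_p=\bigl\{(x,i)\ \big|\ x\text{ an isomorphism class},\ \
1\leq i\leq 3^n n!/|\Aut x|\bigr\}\ .
\end{equation}
The upper limit is an integer, and a uniformly random point of $\Omega_p$ has the
same class distribution as a random matching. The index $i$ will never be
changed, so we omit it from the notation. A statement holds for {\em almost all}
$x\in\Omega_p$ if the proportion of exceptions tends to $0$ as $t\to\infty$, all
other data being fixed.

An address $\alpha$ in $C_p$ describes a walk in $x$. Let $e_x(i,\emptyset)$ be
the $i$-th root. If $e_x(\alpha)$ is defined, we say that $\alpha$ {\em leads to}
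the root, pin or vertex to which its partner half-edge belongs. If this is a
vertex, $e_x(\alpha0)$ and $e_x(\alpha1)$ are the two half-edges following the
partner in the cyclic order. Otherwise they are undefined. We write
$\lambda_x(\alpha)$ for the number of the pin to which $\alpha$ leads, and leave
it undefined if there is no such pin.

\begin{lem}\label{random}
Fix $p$, an address $\beta$ in $C_p$, and an integer $b\geq0$. For almost all
$x\in\Omega_p$:
\begin{itemize}
\item[(i)] no address of length at most $R+b$ leads to a root, and no two such
addresses lead to the same vertex or the same pin;
\item[(ii)] $\beta$ leads to a vertex;
\item[(iii)] $\beta z$ leads to a pin for some binary word $z$ with
$|z|\leq R-b$.
\end{itemize}
\end{lem}

\Proof Reveal the partners of the half-edges $e_x(\alpha)$ one at a time, each
address after its prefixes. Call it a collision if the partner is a root or
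belongs to a vertex already met. Until the first collision each $e_x(\alpha)$ is
a new unmatched half-edge, and its partner is uniform among the other unmatched
ones. There are at most $M=p\,2^{R+b+1}$ addresses of length at most $R+b$, and
for large $t$ at least $2n$ half-edges stay available throughout. So a collision
has probability at most $M(p+3M)/2n=O(2^{-6t})$. In the absence of collisions (i)
holds.

For (ii) reveal only the $|\beta|+1$ steps along $\beta$. Each meets a pin with
probability at most $m/2n=2^{-t-1}$, and collisions are again negligible.

For (iii) continue through the addresses $\beta z$ with $|z|\leq R-b$, stopping
at the first pin or collision. If we never stop, we make at least $2^{R-b}$
steps. Each of them meets a pin with conditional probability at least
$m/(m+3n)\geq2^{-t-2}$. Hence the probability of never stopping is at most
$\exp(-2^{t-b-2})$.\qed

A {\em forest} is an element $\varphi\in\V(p,q)$ of the form
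$\varphi(j,\xi)=\alpha_j\xi$, the cones $\alpha_jC$ being listed in any order. The
proper prefixes of the $\alpha_j$ are its {\em inner} addresses, and there are
$q-p$ of them. Products of forests are forests. Any two partitions into cones
have a common refinement of the same kind, so for forests $\varphi,\varphi'$ with
the same range there are forests $\chi,\chi'$ with $\varphi\chi=\varphi'\chi'$.
Every $f\in\V(p,q)$ can be written as $\varphi\psi^{-1}$ with forests
$\varphi,\psi$.

A forest $\varphi\in\V(p,q)$ can be glued on top of a network $y$ with $q$ roots.
Add $p$ new roots and one vertex for each inner address. Join them as in the
binary forest, with the cyclic order (parent, $0$, $1$) at each new vertex, and
let the free half-edge at address $\alpha_j$ take the place of the $j$-th root of
$y$. The result $\hat\varphi y$ has $p$ roots and $(n-q)+(q-p)=n-p$ vertices.
Automorphisms fix every half-edge that can be reached from a root, so
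$\Aut\hat\varphi y\cong\Aut y$. We have thus defined maps
\begin{equation}\label{glue}
\hat\varphi\colon\Omega_q\to\Omega_p\ ,\qquad
\widehat{\varphi\chi}=\hat\varphi\hat\chi\ .
\end{equation}
They are injective, since $y$ is recovered by deleting the vertices to which the
inner addresses lead. The same deletion shows that $x$ is in the image of
$\hat\varphi$ whenever the inner addresses lead to distinct vertices of $x$. By
Lemma \ref{random} this is so for almost all $x$. Consequently $\hat\varphi$
transports ``almost all'' in both directions.

For every $f\in\V(p,q)$ choose a factorization $f=\varphi\psi^{-1}$ and put
\begin{equation}\label{act}
x\cdot f=\hat\psi\,\hat\varphi^{-1}x\ \in\ \Omega_q
\end{equation}
for $x$ in the image of $\hat\varphi$.

\begin{prop}\label{action}
The map $x\mapsto x\cdot f$ is injective, is defined for almost all
$x\in\Omega_p$, and takes almost all values in $\Omega_q$. For composable $f,f'$
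and almost all $x$,
\begin{equation}\label{mult}
(x\cdot f)\cdot f'=x\cdot(ff')\ .
\end{equation}
\end{prop}

\Proof The first sentence has just been shown. If
$\varphi\psi^{-1}=\varphi'\psi'^{-1}$, choose forests with
$\varphi\chi=\varphi'\chi'$. Then also $\psi\chi=\psi'\chi'$, and by (\ref{glue})
the two versions of (\ref{act}) agree on the image of $\widehat{\varphi\chi}$. So
the factorization is irrelevant for almost all $x$. After refining we may write
$f=\varphi\psi^{-1}$ and $f'=\psi\eta^{-1}$ with the same $\psi$. Both sides of
(\ref{mult}) are then $\hat\eta\hat\varphi^{-1}x$.\qed

{\em Remark}\,: The generators of Thompson's groups act in (\ref{act}) by flips
of edges near the roots. The five flips around a pentagon restore a graph only up
to an exchange of two edges \cite{Pe}. This is the reason for using isomorphism
classes and for putting labels on pins rather than on inner edges. By
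(\ref{param}) the pins are rare enough to avoid any fixed address, yet frequent
enough to be found below it within depth $R$.

\section{Names of charts and sofic approximations}

For a chart $c$ and a binary word $z$ we write $c(z)=\beta$ if
$c(z\xi)=\beta\xi$ for all $\xi\in C$. This address exists for all but finitely
many $z$, and $|c(z)|-|z|$ is bounded.

\begin{defi}
The {\em name} of a chart $c$ of $C_p$ in $x\in\Omega_p$ is the partial function
\[
\nu_x(c)\colon\{z\mid |z|\leq R\}\to\{1,\dots,m\}\ ,\qquad
\nu_x(c)(z)=\lambda_x(c(z))\ .
\]
\end{defi}

The set of possible names does not depend on $x$. The next Lemma says that names
are preserved by the action, and that they determine both the charts and their
pattern of intersections.

\begin{lem}\label{names}
Let $c,c'$ be charts of $C_q$ and let $f\in\V(p,q)$. For almost all $x$, taken in
$\Omega_p$ in (i) and in $\Omega_q$ in (ii) and (iii):
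\begin{itemize}
\item[(i)] $\nu_{x\cdot f}(c)=\nu_x(fc)$;
\item[(ii)] $\nu_x(c)\neq\nu_x(c')$ if $c\neq c'$;
\item[(iii)] the ranges of $\nu_x(c)$ and $\nu_x(c')$ are disjoint if and only if
the images of $c$ and $c'$ are. In particular $\nu_x(c)$ is not empty.
\end{itemize}
\end{lem}

\Proof Below $b$ denotes a sufficiently large constant depending only on the
charts and forests concerned.

(i) At first let $\varphi$ be a forest with addresses $\alpha_j$ and let $d$ be a
chart of its domain. We show that
\begin{equation}\label{forestname}
\nu_y(d)=\nu_{\hat\varphi y}(\varphi d)
\end{equation}
for almost all $y$. If $d(z)=(j,a)$ then $(\varphi d)(z)=\alpha_ja$. By Lemma
\ref{random}(i) no walk of length at most $R+b$ in $y$ returns to a root. So the
walk $\alpha_ja$ in $\hat\varphi y$, after descending the forest, follows the walk
$(j,a)$ in $y$, and the two sides of (\ref{forestname}) agree at $z$. There remain
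finitely many $z$ for which $d(z)$ does not exist. For these $(\varphi d)(z)$
either does not exist or is a fixed address, which leads to a vertex by Lemma
\ref{random}(ii). Then both sides are undefined at $z$.

Now write $f=\varphi\psi^{-1}$ and $x=\hat\varphi y$, and apply
(\ref{forestname}) twice with $d=\psi^{-1}c$:
\[
\nu_{x\cdot f}(c)=\nu_{\hat\psi y}(\psi d)=\nu_y(d)
=\nu_{\hat\varphi y}(\varphi d)=\nu_x(fc)\ .
\]

(ii) There is a word $z$ for which $c(z)$ and $c'(z)$ exist and differ. By Lemma
\ref{random}(iii) some address $c(z)z'=c(zz')$ with $|zz'|\leq R$ leads to a pin.
The address $c'(zz')=c'(z)z'$ is a different one, so by Lemma \ref{random}(i) it
does not lead to that pin. The names therefore differ at $zz'$.

(iii) If the images are disjoint then $c(z)\neq c'(z')$ for all $z,z'$, and Lemma
\ref{random}(i) shows that the ranges are disjoint. If the images have a common
point then every sufficiently long prefix $\beta$ of this point has the form
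$\beta=c(z)=c'(z')$. Fix one. By Lemma \ref{random}(iii) some $\beta z''$ with
$|zz''|\leq R$ and $|z'z''|\leq R$ leads to a pin, and this pin lies in both
ranges.\qed

We now repeat the construction of $X$ with names in place of charts. Let $Y_t$ be
the graph whose vertices are the pairs $(r,\nu)$, with $\nu$ a $|u_r|$-tuple of
non-empty names, and the pairs $(s,\nu)$, with $\nu$ a single non-empty name. Two
vertices are adjacent when no pin occurs in the ranges of names of both. The
vertex groups are $\Z$ and $G_s$ as before. Let $L_t$ be the graph product. It
does not depend on the network $x$.

Let $E$ be a finite induced subgraph of $X$. By Lemma \ref{names}(ii) and (iii),
for almost all $x\in\Omega_k$ the replacement of each chart by its name maps $E$
isomorphically onto an induced subgraph of $Y_t$ and respects the vertex groups.
It therefore embeds the graph product over $E$ in $L_t$. Every $a\in K$ lies in
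the graph product over some finite $E$, and we denote its image by $\nu_x(a)$.
Enlarging $E$ does not affect $\nu_x(a)$ for almost all $x$. Thus, for fixed
$a,a'\in K$ and $f\in V_k$, and for almost all $x$,
\begin{eqnarray}
\nu_x(aa')&=&\nu_x(a)\nu_x(a')\ ,\label{hom}\\
\nu_x(a)&\neq&1\qquad\text{if }a\neq1\ ,\label{inj}\\
\nu_{x\cdot f}(a)&=&\nu_x(f(a))\ ,\label{equiv}
\end{eqnarray}
the last by Lemma \ref{names}(i).

\begin{thm}\label{main}
If all the groups $G_s$ are sofic then $K\rtimes V_k$ and the symmetric diagram
product $D(P,\G,w)$ are sofic. In particular every planar, annular or braided
diagram group is sofic.
\end{thm}

\Proof Subgroups of sofic groups are sofic, so by Proposition \ref{embed} it
suffices to treat $K\rtimes V_k$. Let $A$ be a finite subset of this group and put
$A'=A\cup A^2$. Let $B_t\subset L_t$ be the finite set of all values $\nu_x(a)$
with $x\in\Omega_k$ and $(a,f)\in A'$. The group $L_t$ is sofic by \cite{CHR}, so
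there is a $(B_t,1/t)$-approximation $\rho\colon L_t\to\Sym(Z)$. We let
permutations act on the right. For $(a,f)\in A'$ define
\begin{equation}\label{approx}
(x,\zeta)\cdot(a,f)=\bigl(x\cdot f,\ \zeta\,\rho(\nu_x(a))\bigr)\ ,\qquad
(x,\zeta)\in\Omega_k\times Z\ .
\end{equation}
By Proposition \ref{action} this is an injective map defined on almost all of
$\Omega_k\times Z$. Extend it to a permutation in any way. To the elements outside
$A'$ assign arbitrary permutations.

Let $(a,f),(a',f')\in A$. For almost all $x$, equations (\ref{mult}) and
(\ref{equiv}) give
\[
\bigl((x,\zeta)\cdot(a,f)\bigr)\cdot(a',f')
=\Bigl(x\cdot(ff'),\ \zeta\,\rho\bigl(\nu_x(a)\bigr)\,
\rho\bigl(\nu_x(f(a'))\bigr)\Bigr)\ .
\]
Both arguments of $\rho$ lie in $B_t$, the second because it equals
$\nu_{x\cdot f}(a')$. By (\ref{hom}) their product is $\nu_x(a\,f(a'))$. So for
all but $|Z|/t$ values of $\zeta$ the right hand side equals
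$(x,\zeta)\cdot(a\,f(a'),ff')$, as (\ref{semi}) requires.

It remains to count the fixed points of a non-trivial $(a,f)\in A$. If $a\neq1$
then, by (\ref{inj}), for almost all $x$ the permutation $\rho(\nu_x(a))$ fixes at
most $|Z|/t$ points. If $f\neq1$ then $f\iota_j\neq\iota_j$ for some $j$. By Lemma
\ref{names}(i) and (ii),
\[
\nu_{x\cdot f}(\iota_j)=\nu_x(f\iota_j)\neq\nu_x(\iota_j)
\]
and hence $x\cdot f\neq x$ for almost all $x$. In either case the proportion of
fixed points tends to $0$. Therefore, given $\varepsilon>0$, formula
(\ref{approx}) defines an $(A,\varepsilon)$-approximation for all large $t$.\qed

\end{document}
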